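\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\MISE}{\mathit{MISE}}
\newcommand{\one}{\mathbf 1}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\quad}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{A NECESSARY AND SUFFICIENT CONDITION FOR EXACT ORACLE INEQUALITIES IN KERNEL DENSITY ESTIMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine for which classes of kernels some density estimator has, asymptotically, the MISE of the best member of the class. Consider the Fourier transforms of those kernels in the class whose squared $L_2$-norm is at most $D$. On the torus, under two mild closure conditions, an exact oracle inequality exists if and only if the entropy of this set in the supremum norm is $o(D)$ at every fixed radius. The condition is sufficient for all classes, and also on $\R^d$. Its necessity holds against all estimators. The proof shows that an exact oracle inequality forces a process with exponential multipliers to be small, and then applies Talagrand's minoration.
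\end{abstract}

\section{Introduction}

An oracle inequality compares an estimator with the member of a given class that would be best if the unknown curve were known. It is called exact if its leading constant tends to one. Exactness is what yields sharp minimax adaptivity, and much of the theory has consisted in enlarging the class while keeping the constant.

In kernel density estimation, Hall (1983) and Stone (1984) treated the bandwidths of a single kernel. Following work in the Gaussian model by Kneip (1994) and Cavalier, Tsybakov (2001), the class was extended to kernels with blockwise constant or monotone Fourier transform by Rigollet (2006) and Efromovich (2008). Dalelane (2005), the starting point of this paper, studied cross-validation over the whole monotone class and stressed that this class is infinite-dimensional. Finite families are covered by Rigollet, Tsybakov (2007), Lerasle, Magalh\~aes, Reynaud-Bouret (2016) and Bellec (2017). Goldenshluger, Lepski (2011) select bandwidths in $L_p$, with a leading constant greater than one.

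At the far end lies the class of all kernels, whose optimum was computed by Watson, Leadbetter (1963). Plug-in versions of it continue to be proposed (Bernacchia, Pigolotti 2011; Thornton 2026). But it is known from Donoho, Johnstone (1994) that an oracle which treats each coefficient separately cannot be matched uniformly. So exactness is lost somewhere between the monotone class and the class of all kernels. To our knowledge the boundary has not been located. The positive results give sufficient conditions. The closest is that of Beran, D\"umbgen (1998), who use uniform $L_2$-covering numbers in a sequence model. The lower bounds of aggregation theory concern a least favourable family, and say nothing about a given one.

The purpose of this paper is to locate the boundary. A kernel with $\|K\|_2^2=D$ has integrated variance about $D/n$. We show that an exact oracle inequality exists precisely when the Fourier transforms of such kernels can be described, to any fixed accuracy in the supremum norm, with $o(D)$ bits. No shape or band limit is imposed on the kernels, and no smoothness on the density. No logarithmic factor separates the two directions. The criterion has the same form as that of Vapnik, Chervonenkis (1981) for the uniform law of large numbers.

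Although the risk is quadratic, $L_2$-entropy would give a wrong answer (Remark 3). The supremum norm enters the two directions for different reasons. For sufficiency, a uniform approximation of the Fourier transform can be rounded so that bias and variance both grow by a small factor, whatever the density. For necessity, we let independent exponential variables choose a kernel from the class. We then build two random densities suited to this kernel. The first spreads its energy in proportion to the Fourier transform of the kernel, in the spirit of Pinsker (1980). The second adds a few large coefficients, in the spirit of Donoho, Johnstone (1994). An estimator that keeps up with the oracle on both would learn more about the exponential variables than the sample contains, unless their supremum over the class is small. A theorem of Talagrand (1994) turns this into the entropy bound.

Section 2 states the results. Section 3 derives them from three propositions. The main one is proved in section 4, and the other two, with the auxiliary lemmas, in appendices A.1 and A.2. Section 5 comments on computation.

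\section{Main results}

Let $X_1,\ldots,X_n$ be i.i.d.\ with density $f\le B$ on $\R^d$, or on the torus $\T^d=(\R/2\pi\mathbb Z)^d$ with its uniform probability measure. We write $\|\cdot\|$ for the $L_2$-norm and $\widehat f(\omega)=\int f(x)e^{i\omega\cdot x}dx$. The Plancherel measure $\nu$ is $(2\pi)^{-d}d\omega$ on $\R^d$, or counting measure on $\mathbb Z^d$.

A kernel is a real function $K\in L_2$, and $\widetilde f_K(x)=n^{-1}\sum_iK(x-X_i)$. For any estimator put $\MISE(\widetilde f)=E\|\widetilde f-f\|^2$. For $\widetilde f_K$ this equals
\begin{equation}\label{mise}
\MISE(K)=\int\Big(|1-\widehat K|^2|\widehat f|^2+\frac1n|\widehat K|^2\big(1-|\widehat f|^2\big)\Big)d\nu .
\end{equation}

Let $H(\K,\delta)$ be the logarithm of the least number of balls of radius $\delta$, in the supremum norm, that cover $\{\mathrm{Re}\,\widehat K:K\in\K\}$. It is zero for the empty class. Put
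\[
\K(D)=\{K\in\K:\|K\|^2\le D\}.
\]

We call a kernel on $\T^d$ \emph{regular} if $\widehat K(0)=1$ and $\widehat K$ takes its values in $[0,1]$. By (\ref{mise}), moving $\widehat K$ to the nearest such values never increases the risk (compare Cline 1988). For a regular kernel we set $K(0)=\sum_j\widehat K(j)\in[1,\infty]$. The two closure conditions are as follows.
\begin{itemize}
\item[\textbf{K1}] If $K\in\K$ and $0\le s\le1$, then $sK+1-s\in\K$.
\item[\textbf{K2}] For every $\delta>0$ there is $C_\delta$ such that each $K\in\K$ has a neighbour $K'\in\K$ with $\sup|\widehat K-\widehat K'|\le\delta$ and $K'(0)\le C_\delta\|K\|^2$.
\end{itemize}
K1 holds for every convex class that contains the constant kernel. K2 holds whenever the class allows Fourier coefficients below $\delta$ to be set to zero. It also holds for the class generated under K1 by kernels with $K(0)\le C\|K\|^2$. The monotone class on the circle satisfies both.

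\head{Theorem 1}{\sl Let $\K$ be a class of regular kernels on $\T^d$ satisfying K1 and K2, and let $B\ge2$. The following are equivalent.
\begin{itemize}
\item[(i)] $\K$ admits an exact oracle inequality. That is, there are estimators $\widetilde f_n$ such that for every $\varepsilon>0$ and some $C_\varepsilon<\infty$,
\[
\MISE(\widetilde f_n)\le(1+\varepsilon)\inf_{K\in\K}\MISE(K)+\frac{C_\varepsilon}{n}
\qquad\text{for all $n$ and all densities $f\le B$.}
\]
\item[(ii)] For every $\delta>0$, $\ H(\K(D),\delta)=o(D)$ as $D\to\infty$.
\end{itemize}
Moreover, (ii) implies (i) for every class of kernels on $\T^d$ or on $\R^d$.}

\medskip
The two directions come from the next two theorems, in which the classes may depend on $n$.

\head{Theorem 2}{\sl Let $\K_1,\K_2,\ldots$ be arbitrary classes of kernels on $\R^d$ or $\T^d$. There is an estimator $\widetilde f$, depending only on these classes and on $B$, such that for all densities $f\le B$, all $l\ge1$, all $K\in\K_l$ and all $\delta\in\{2^{-3},2^{-4},\ldots\}$,}
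\[
\MISE(\widetilde f)\le(1+35\delta)\,\MISE(K)+\frac{40B}{\delta n}\Big(H(\K_l,\delta)+\ln\frac l\delta\Big).
\]

\head{Theorem 3}{\sl Consider a sequence of triples $(n,D,\K)$ with $D\to\infty$ and $D/n\to0$. Here $\K$ is a class of regular kernels on $\T^d$ that satisfies K1, and $K(0)\le D$ for all $K\in\K$. Suppose that some estimators $\widetilde f$ satisfy
\begin{equation}\label{hyp}
\MISE(\widetilde f)\le\MISE(K)+o(D/n),
\end{equation}
uniformly over $K\in\K$ and over the densities with $f\le2$ and $\|f-1\|^2\le D/n$. Then $H(\K,\delta)=o(D)$ for every $\delta>0$.}

\head{Remark 1}Condition K2 only serves to pass from $K(0)$ to $\|K\|^2$. Without it, the same proof gives the equivalence for every class satisfying K1, with two changes. In (ii), $\K(D)$ becomes $\{K\in\K:K(0)\le D\}$. In (i), $\varepsilon K(0)/n$ is added to $\MISE(K)$ under the infimum.

\head{Remark 2}We prove necessity on the torus only, and for inequalities that are uniform over bounded densities. We do not claim that the remainder in Theorem 2 is the best possible for a given class.

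\head{Remark 3}On the circle, consider the kernels whose transform is the indicator of $\{|j|\le D/4\}$ together with $\lfloor D/(4\ln D)\rfloor$ further pairs $\pm j$, chosen freely with $|j|\le D^2$. This set has $L_2$-diameter $o(\sqrt D)$. Its closure under K1 therefore has bounded $L_2$-entropy at radius $\varepsilon\sqrt D$. But its entropy in the supremum norm is of order $D$, so (\ref{hyp}) fails for every estimator.

\head{Corollary 1}{\sl The following classes, with $0\le\widehat K\le1$, behave as stated.
\begin{itemize}
\item[(a)] The kernels on $\R$ with $\widehat K$ even and non-increasing on $\R^+$ admit an exact oracle inequality.
\item[(b)] So do the regular kernels on $\T^d$ for which $\widehat K(j)$ is a non-increasing function of each of $|j_1|,\ldots,|j_d|$.
\item[(c)] Partition the positive integers into finite blocks of sizes $b_1\le b_2\le\ldots$ The regular kernels on $\T$ with $\widehat K$ constant on each block admit an exact oracle inequality if and only if $b_i/\ln i\to\infty$.
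\end{itemize}}

Part (a) is the known case of the monotone oracle. In (c), growth conditions on the blocks are familiar as sufficient conditions, and the criterion identifies the necessary one. Theorem 2 also applies when nothing is assumed about the shape of the kernel.

\head{Corollary 2}{\sl There is an estimator on $\R^d$, depending only on $B$, with the following property. Let $f\le B$, and suppose that for some $\alpha\in(0,1]$ and $L<\infty$,
\[
\int|x|^{2\alpha}f^2\,dx+\int|\omega|^{2\alpha}|\widehat f|^2d\nu\le L .
\]
Then for all $n\ge2$ and $0<\varepsilon\le1$, with $C=C(\alpha,L,B,d)$,}
\[
\MISE(\widetilde f)\le\inf_{K\in L_1\cap L_2}\Big\{(1+\varepsilon)\MISE(K)+C\,\frac{(1+\|K\|_1^2)\ln^2n}{\varepsilon^3n}\Big\}.
\]

In particular, all probability densities in $L_2$ used as kernels, with all bandwidth matrices, are matched at once with a remainder $O(\varepsilon^{-3}n^{-1}\ln^2n)$. A related inequality in Gaussian noise, for filters with bounded $\|\widehat K\|_1$ and under a structural assumption on the signal, is due to Ostrovsky, Harchaoui, Juditsky, Nemirovski (2016).

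\section{Proofs}

We use three propositions. A1 and A2 are proved in appendix A.1, and A3 in section 4.

\head{A1}{\sl Let $0<\delta\le1/8$, and let $\chi$ be real and even with $\sup|\chi-\mathrm{Re}\,\widehat K|\le\delta$. Define $K_\chi$ by
\[
\widehat K_\chi=\min\Big\{1,\frac{(\chi-2\delta)_+}{1-4\delta}\Big\}.
\]
Then $\MISE(K_\chi)\le(1-4\delta)^{-2}\MISE(K)$ for every density in $L_2$ and every sample size.}

\head{A2}{\sl Let $g_1,\ldots,g_M\in L_2$ take values in $[0,B]$, and let $\pi_i>0$ with $\sum\pi_i\le1$. From $b$ observations with density $f\le B$ one can compute a convex combination $g$ of the $g_i$ with}
\[
E\|g-f\|^2\le\min_i\Big(\|g_i-f\|^2+\frac{8B}b\ln\frac1{\pi_i}\Big).
\]

\head{A3}{\sl Assume the hypotheses of Theorem 3. Let $\xi_j$, $j\in\mathbb Z^d\setminus\{0\}$, be independent with density $\frac12e^{-|x|}$. Fix $0<\delta<1$, and let $\Lambda\subseteq\K$ be non-empty with $\ln\#\Lambda\le D+1$. Then}
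\[
E\max_{K\in\Lambda}\sum_{j\ne0}\big(\widehat K(j)-\delta\big)_+\,\xi_j=o(D).
\]

\head{Proof of Theorem 2}Let $\mathcal C=\{g\in L_2:0\le g\le B,\ \int g\le1\}$. This set is closed and convex and contains $f$, so projection onto it does not increase the loss. Also $\|g-f\|^2\le2B$ on $\mathcal C$. Our estimator will lie in $\mathcal C$. The assertion is therefore trivial if $\delta n<1$, or $H(\K_l,\delta)>n$, or $\ln l>n$.

Let $q=\lfloor\log_2n\rfloor$. For $k=3,\ldots,q$ put $\delta_k=2^{-k}$. Reserve consecutive blocks of $b_k=\lfloor\delta_kn\rfloor\ge\delta_kn/2$ observations at the end of the sample, in increasing order of $k$. Block $k$ is then preceded by $n_k\ge(1-2\delta_k)n$ observations.

Start with $F_2=0$. To obtain $F_k$, apply A2 on block $k$ to the following candidates, which depend only on the preceding observations.
\begin{itemize}
\item The function $F_{k-1}$, with weight $1-\delta_k^2$.
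\item For each $l\le e^n$ with $H(\K_l,\delta_k)\le n$, and each centre $\chi$ of a minimal $\delta_k$-cover of $\K_l$, the projection onto $\mathcal C$ of the estimator with kernel $K_\chi$ based on $n_k$ observations. Its weight is $\delta_k^2e^{-H(\K_l,\delta_k)}/(l(l+1))$.
\end{itemize}
The centres can be symmetrized, so we take them even. Set $\widetilde f=F_q$, or $\widetilde f=0$ if $n<8$. Giving small weight to newcomers is an idea from Herbster, Warmuth (1998).

Comparison with the first candidate gives
\[
\MISE(F_k)\le\MISE(F_{k-1})+32B\delta_k/n .
\]
These increments sum to at most $8B/n$. Now let $\delta=\delta_k$ and $K\in\K_l$, and compare at stage $k$ with a centre within $\delta$ of $\mathrm{Re}\,\widehat K$. By (\ref{mise}), using $n_k$ observations instead of $n$ multiplies the risk by at most $(1-2\delta)^{-1}$. With A1 we obtain
\[
\MISE(\widetilde f)\le\frac{\MISE(K)}{(1-4\delta)^2(1-2\delta)}+\frac{16B}{\delta n}\Big(H(\K_l,\delta)+\ln\frac{l(l+1)}{\delta^2}\Big)+\frac{8B}n .
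\]
For $\delta\le1/8$ this implies the assertion.\eop

\head{Proof of Theorem 3}We use the following minoration, due to Talagrand (1994); see also Lata\l a (1997). There is an absolute constant $c_0>0$ such that, if $\mathcal U\subset\R^N$ is finite and its points have mutual distance at least $\delta$ in the supremum norm, then
\begin{equation}\label{tal}
E\max_{u\in\mathcal U}\sum_ju_j\xi_j\ \ge\ c_0\,\delta\ln\#\mathcal U .
\end{equation}
It is a special case of his lower bound of this expectation by the functional $\gamma_1(\mathcal U,\|\cdot\|_\infty)$.

Suppose that $H(\K,2\delta)\ge cD$ along a subsequence, with $c,\delta\in(0,1)$. A maximal separated set is a cover. Hence $\K$ contains a set $\Lambda$ of $\lceil e^{cD}\rceil$ kernels whose transforms have mutual distance greater than $2\delta$. The vectors $((\widehat K(j)-\delta)_+)_{j\ne0}$, $K\in\Lambda$, have finite support and mutual distance greater than $\delta$. By (\ref{tal}), the expectation in A3 is at least $c_0c\delta D$. This contradicts A3.\eop

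\head{Proof of Theorem 1}Assume (ii), and apply Theorem 2 with $\K_l=\K(l)$. Let $K\in\K$ and $R=\MISE(K)$. By (\ref{mise}),
\[
\int|\widehat K|^2(1-|\widehat f|^2)\,d\nu\le nR,\qquad\int|\widehat K|^2|\widehat f|^2\,d\nu\le2B+2R .
\]
So $K\in\K_l$ for some $l\le3nR+2B+1$. The entropy $H(\K(l),\delta)$ is non-decreasing in $l$ and is $o(l)$. Thus for fixed $\delta$ there is $C$ such that
\[
40B\delta^{-1}\big(H(\K(l),\delta)+\ln(l/\delta)\big)\le\delta l+C\qquad\text{for all }l .
\]
Hence $\MISE(\widetilde f)\le(1+38\delta)R+C'/n$, which proves (i).

Assume (i). For integers $D$ let $n=D^2$ and $\K[D]=\{K\in\K:K(0)\le D\}$. This class satisfies K1. If $K\in\K[D]$, $f\le2$ and $\|f-1\|^2\le D/n$, then (\ref{mise}) gives $\MISE(K)\le2D/n$. So (i) implies (\ref{hyp}), and Theorem 3 gives $H(\K[D],\delta)=o(D)$. By K2,
\[
H(\K(D),2\delta)\le H\big(\K[\lceil C_\delta D\rceil],\delta\big)=o(D).
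\]
This is (ii).\eop

\head{Proof of Corollary 1}A function with values in $[0,1]$ is determined to within $\delta$ by its level sets at the heights $\delta,2\delta,\ldots$ For $K\in\K(D)$ each of these sets has $\nu$-measure at most $M=D/\delta^2$.

(a) Replace $\widehat K(\omega)$ by $\widehat K(\lfloor|\omega|\rfloor)$. The bias does not increase, and the variance grows by at most $1/(\pi n)$. The level sets are now symmetric intervals with integer endpoints. The entropy of the new class is thus at most $\delta^{-1}\ln(1+\pi M)$, and (ii) holds for it.

(b) A level set is determined by its maximal elements in $\mathbb N_0^d$, which lie in $[0,M]^d$. Let $N=\lceil M^{1/(d+1)}\rceil$. At most $N^d$ maximal elements have all coordinates below $N$. At most $M/N$ of them have $j_i\ge N$, because the segments below them in direction $i$ are disjoint and belong to the level set. So the entropy is $O(M^{d/(d+1)}\ln M)=o(D)$.

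(c) K1 and K2 hold. Suppose that $b_i/\ln i\to\infty$, and round $\widehat K$ down to a multiple of $\delta$. The blocks with a non-zero value have total size at most $M$. For any $\varepsilon>0$, the number of patterns is therefore at most
\[
e^{\varepsilon M}\prod_i\big(1+\delta^{-1}e^{-\varepsilon b_i}\big).
\]
The product converges, which gives (ii).

Suppose instead that $b_i\le C\ln i$ for infinitely many $i$. For such $i$, take the kernels whose transform on the positive integers is the indicator of one of the first $i$ blocks. They show that $H(\K(1+2C\ln i),1/3)\ge\ln i$, so (ii) fails.\eop

\head{Proof of Corollary 2}Since the risk is at most $2B$, we may assume that $n\ge8\sqrt d$, $\|K\|_1\le n$ and $\delta\ge1/n$. For an integer $t\ge3$ put $a=n^t$ and $G(y)=\exp(-|y|^2/(2a^2))$. Let $\tau$ be normal with mean zero and covariance $a^{-2}I$. Associate with $K$ the kernel $K'$ given by
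\[
\widehat K'(\omega)=G(\omega)\,E\widehat K(\omega-\tau)=G(\omega)\int e^{i\omega\cdot x}G(x)K(x)\,dx .
\]
The integrand in (\ref{mise}) is convex in $\widehat K$, and $|1-\widehat K|^2+|\widehat K|^2\le5n^2$. Hence
\[
\MISE(K')\le\MISE(K)+\int(1-G)|\widehat f|^2d\nu+5n^2E\int\big||\widehat f(\omega+\tau)|^2-|\widehat f(\omega)|^2\big|\,d\nu .
\]
The first integral is at most $La^{-2\alpha}$. By Cauchy--Schwarz and Plancherel, the second is at most $4\sqrt{BL}\,|\tau|^\alpha$. So $t=\lceil3/\alpha\rceil$ gives $\MISE(K')\le\MISE(K)+C/n$.

For integers $1\le A\le n$, let $\K_{A,t}$ consist of all $K'$ with $\|K\|_1\le A$. We bound its entropy by Maurey's sampling argument (Pisier 1981). We have $\mathrm{Re}\,\widehat K'(\omega)=\int\psi(\omega,x)K(x)\,dx$, where $\psi(\omega,x)=G(\omega)G(x)\cos(\omega\cdot x)$ is $2a$-Lipschitz in each variable.

Divide $[-a^2,a^2]^d$ into cubes of side $a^{-2}$, and count the exterior as one more cell. This gives $M=(2a^4)^d+1$ cells. There is a function $\psi_0$, constant on products of cells, with $|\psi_0|\le1$ and $|\psi-\psi_0|\le4\sqrt d/a\le\delta/(2A)$.

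Write $\int\psi_0(\omega,x)K(x)\,dx=E[A\epsilon\,\psi_0(\omega,V)]$, with a random point $V$ and a random $\epsilon\in\{-1,0,1\}$. Average $N=\lceil8A^2\delta^{-2}\ln(4M)\rceil$ independent copies. By Hoeffding's inequality and a union bound over the cells, some realization is within $\delta/2$ of the mean for all $\omega$. There are at most $(3M)^N$ possible averages, so
\[
H(\K_{A,t},\delta)\le C(d,t)\,A^2\delta^{-2}\ln^2n .
\]
Enumerate the pairs $(A,t)$ so that $l\le(A+t)^2$. Theorem 2, with $\delta$ the largest power of 2 not exceeding $\varepsilon/35$, gives the assertion.\eop

\section{The exponential process}

This section proves A3. The functions $e_j(x)=\cos(j\cdot x)+\sin(j\cdot x)$, $j\in\mathbb Z^d$, form an orthonormal basis of $L_2(\T^d)$ with $|e_j|\le\sqrt2$. From now on all sequences are indexed by $j\ne0$, and $|\cdot|$ and $|\cdot|_1$ denote their $\ell_2$- and $\ell_1$-norms. Products of sequences are taken coordinatewise.

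We identify a regular kernel with the even sequence $\lambda_j=\widehat K(j)$. Then $|\lambda|^2\le|\lambda|_1\le D$, and K1 says that $s\lambda\in\K$. Put
\[
Y_j=n^{-1/2}\sum_ie_j(X_i),\qquad\widetilde\theta_j=\sqrt n\,\langle\widetilde f,e_j\rangle ,
\]
where $\widetilde f$ is the estimator in (\ref{hyp}). The kernel estimator is $1+n^{-1/2}\sum_j\lambda_jY_je_j$.

\head{Random densities.}Let $\mathcal G$ be a $\sigma$-field. A \emph{profile} is a $\mathcal G$-measurable sequence $v\ge0$ with $|v|_1\le D$. Take independent random signs $\sigma_j$, independent of $\mathcal G$, and set
\[
\theta_j=\sigma_j\sqrt{v_j},\qquad g=n^{-1/2}\sum_j\theta_je_j .
\]
Let $\kappa=(D/n)^{1/4}$, which we may assume is at most $1/4$. Let $g^\kappa$ be $g$ clipped to $[-\kappa,\kappa]$, and put
\[
f=1+g^\kappa-\int g^\kappa .
\]
The map $g\mapsto f$ is a contraction in $L_2$. So $f$ is a density with $|f-1|\le2\kappa$ and $\|f-1\|^2\le D/n$, and (\ref{hyp}) applies to it. Given $\mathcal G$ and $\sigma$, the sample $X=(X_1,\ldots,X_n)$ is drawn from $f$. Define the gain of a kernel at a profile by
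\[
\Gamma(\lambda,v)=\sum_j\big(2\lambda_jv_j-\lambda_j^2v_j-\lambda_j^2\big).
\]
We need three lemmas, which are proved in appendix A.2. Their $o$-terms are uniform in $\mathcal G$, $v$, $\lambda$ and $j$.

\head{Lemma 1}{\sl Let $\lambda\in\K$ be $\mathcal G$-measurable. For both $\vartheta=\lambda Y$ and $\vartheta=\widetilde\theta$,}
\[
E|\vartheta-\theta|^2\le E|v|_1-E\,\Gamma(\lambda,v)+o(D).
\]

\head{Lemma 2}{\sl
\begin{itemize}
\item[(a)] $E\big[\,E[\theta_j\mid X,\mathcal G]^2\,\big|\,\mathcal G\big]\le(1+4\kappa)v_j^2$.
\item[(b)] $P(|Y_j|\le a\mid\mathcal G,\sigma)\le a+o(1)$ for every fixed $a>0$.
\item[(c)] Let $f$ and $f_0$ be built from $g$ and $g_0$. The Kullback--Leibler divergence of the sample law under $f$ from that under $f_0$ is at most $2n\|g-g_0\|^2$. If $g_0=0$, it is at most $n\|g\|^2$.
\end{itemize}}

\head{Lemma 3}{\sl Let $W$ be a random element whose mutual information with $\xi$ satisfies $I(\xi;W)\le I$. Let the sequence $a$, with $|a_j|\le1/2$, and the set $U$ be functions of $W$. Suppose that the support of $a$ and the set $U$ have bounded cardinality. Then, for $T>0$,}
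\[
E\langle a,\xi\rangle\le I+2E|a|^2,\qquad
E\sum_{j\in U}|\xi_j|\one\{|\xi_j|>T\}\le2I+4e^{-T/2}E\#U .
\]

Now let $\lambda=\lambda(\xi)\in\Lambda$ attain the maximum in A3, and put $u=(\lambda-\delta)_+$. We have to show that $E\langle u,\xi\rangle=o(D)$. Fix $0<s\le\delta^2/64$ and $0<r\le(s/6)^3$, and put
\[
t=s^{3/2},\qquad T=4\ln(1/t),\qquad M=8D/\delta .
\]
Then $r\le t$, $T\ge1$, $e^{-T/2}=t^2$ and $tM\le sD$. All $o$-terms below are for fixed $s$ and $r$.

\head{Step 1: a weak signal nearly reveals the kernel in $\ell_2$.}Use the profile $v=r\lambda$, with $\mathcal G$ generated by $\xi$, and call the resulting sample $W$. Put $\mu=E[\lambda\mid W]$, so that $0\le\mu_j\le1$ and $|\mu|_1\le D$. We claim that
\begin{equation}\label{pilot}
I(\xi;W)\le rD,\qquad E|\lambda-\mu|^2\le5r^{1/3}D+o(D).
\end{equation}
Mutual information is at most the mean divergence from any fixed law. So the first bound follows from Lemma 2(c) with $g_0=0$.

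For the second, let $m=E[\theta\mid W,\mathcal G]$. Lemma 2(a) gives $E|m|^2\le r^2E|\lambda|^2+o(D)$. On the other hand, $r\lambda\in\K$ and $\Gamma(r\lambda,v)\ge r^2|\lambda|^2-r^3D$. For every square-integrable $\vartheta$ that is measurable with respect to $(W,\mathcal G)$,
\[
E|\vartheta-\theta|^2=E|v|_1-E|m|^2+E|\vartheta-m|^2 .
\]
By Lemma 1, both $\vartheta=r\lambda Y$ and $\vartheta=\widetilde\theta$ thus satisfy $E|\vartheta-m|^2\le r^3D+o(D)$. Since $Y$ and $\widetilde\theta$ are functions of $W$,
\[
r^2E\sum_jY_j^2\,\mathrm{Var}(\lambda_j\mid W)\le E|\widetilde\theta-r\lambda Y|^2\le4r^3D+o(D).
\]
Split according to whether $|Y_j|>a$, and use Lemma 2(b):
\[
E|\lambda-\mu|^2\le\frac{4rD+o(D)}{a^2}+E\sum_j\lambda_j^2\one\{|Y_j|\le a\}\le\Big(\frac{4r}{a^2}+a\Big)D+o(D).
\]
The choice $a=r^{1/3}$ proves (\ref{pilot}). In particular $E|\lambda-\mu|^2\le sD$ eventually.

\head{Step 2: the frequencies missed by $W$.}Put
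\[
\Omega=\{j:\mu_j>s\},\qquad S=\{j:\lambda_j>\delta\},\qquad
Z=\sum_{j\in S\setminus\Omega}|\xi_j|\one\{|\xi_j|>T\}.
\]
Then $\#\Omega\le D/s$ and $\#S\le D/\delta$. We claim that
\begin{equation}\label{sparse}
EZ\le46\sqrt s\,D/\delta^2+o(D).
\end{equation}
Since $Ee^{|\xi_j|/2}=2$, we have $Ee^{Z/2}\le\#\Lambda\cdot2^{D/\delta}\le e^{3D/\delta}$. Therefore $EZ\one\{Z>M\}\le Me^{-D/\delta}\to0$. It remains to bound $E|w|_1$, where
\[
w_j=|\xi_j|\,\one\{j\in S\setminus\Omega,\ |\xi_j|>T,\ Z\le M\}.
\]

We run a second experiment, with new signs $\sigma$ and a new sample $X$. Now $\mathcal G$ is generated by $(\xi,W)$, and the profile is
\[
v_j=s\mu_j\quad(j\in\Omega),\qquad v_j=tw_j\quad(j\notin\Omega).
\]
It satisfies $|v|_1\le sD+tM\le2sD$.

\emph{The gain of the oracle.} We use the kernel $s\lambda\in\K$. As $\lambda_j>\delta$ wherever $w_j\ne0$,
\[
\Gamma(s\lambda,v)\ge2s^2\sum_{j\in\Omega}\lambda_j\mu_j+2st\delta|w|_1-2s^3D-s^2|\lambda|^2 .
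\]
Write $Q=E\sum_{j\in\Omega}\mu_j^2$. Conditioning on $W$ gives $E\sum_{j\in\Omega}\lambda_j\mu_j=Q$ and
\[
E|\lambda|^2=E|\mu|^2+E|\lambda-\mu|^2\le Q+2sD .
\]
No function of $X$ has smaller quadratic risk than $E[\theta\mid X]$. Hence Lemma 1, applied to $\widetilde\theta$, yields
\begin{equation}\label{gain}
E\big|E[\theta\mid X]\big|^2\ \ge\ s^2Q+2st\delta\,E|w|_1-4s^3D-o(D).
\end{equation}

\emph{The gain of the Bayes rule.} Further conditioning can only increase the left side of (\ref{gain}). Condition first on $W$ as well, so that $\Omega$ is known. By Lemma 2(a), the coordinates in $\Omega$ contribute at most $s^2Q+o(D)$.

For the other coordinates, condition on $W'=(W,(\sigma_j)_{j\in\Omega},X)$, and put
\[
m'_j=\one\{j\notin\Omega\}\,E[\theta_j\mid W'] .
\]
Given $W$, the signs are independent of $\xi$. Given $W$ and the signs in $\Omega$, the part $g_0$ of $g$ with frequencies in $\Omega$ is known, and $n\|g-g_0\|^2\le tM$. The chain rule, (\ref{pilot}) and Lemma 2(c) give
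\[
I(\xi;W')\le rD+2tM\le3tM .
\]
Each non-zero $w_j$ is at least 1, so $\sum_j\sqrt{w_j}\le M$ and $|m'|_1\le\sqrt t\,M$. The set $U=\{j:|m_j'|>t^{3/2}\}$ is a function of $W'$, is disjoint from $\Omega$, and has at most $M/t$ elements. By Jensen's inequality and Lemma 3,
\begin{align*}
E|m'|^2&\le t^{3/2}E|m'|_1+E\sum_{j\in U}\theta_j^2
\le t^2M+t\,E\sum_{j\in U}|\xi_j|\one\{|\xi_j|>T\}\\
&\le t^2M+t\,(6tM+4tM)=11t^2M .
\end{align*}

The left side of (\ref{gain}) is thus at most $s^2Q+11t^2M+o(D)$. The terms $s^2Q$ cancel, and we are left with
\[
2st\delta\,E|w|_1\le4s^3D+11t^2M+o(D).
\]
As $t=s^{3/2}$ and $M=8D/\delta$, this proves (\ref{sparse}).

\head{Step 3: conclusion.}Put $\bar u=(\mu-\delta)_+$. The sequence $u-\bar u$ is bounded by 1. Its support lies in $S\cup\Omega$ and has at most $2D/\delta$ elements. Therefore
\[
\langle u,\xi\rangle\le\langle\bar u,\xi\rangle+T\sqrt{2D/\delta}\;|\lambda-\mu|+\sum_{j\in\Omega}|\xi_j|\one\{|\xi_j|>T\}+Z .
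\]
Lemma 3, with $a=\sqrt r\,\bar u$, bounds the expectation of the first term by $3\sqrt rD$. With $U=\Omega$, it bounds that of the third by $2rD+4s^2D$. Together with (\ref{pilot}) and (\ref{sparse}) we obtain
\[
\limsup\frac{E\langle u,\xi\rangle}D\le3\sqrt r+T\sqrt{10r^{1/3}/\delta}+2r+4s^2+\frac{46\sqrt s}{\delta^2}.
\]
The left side is non-negative and depends on neither $r$ nor $s$. Let $r\to0$ and then $s\to0$. This proves A3.\eop

\section{Practical computation}

Once the covers are given, the estimator of Theorem 2 requires projections onto $\mathcal C$ and fewer than $\log_2n$ convex quadratic programmes over a simplex. The result is a convex combination of projected kernel estimators, and need not be a kernel estimator itself. If no bound on $f$ is known, one may take $B=\ln n$, which is valid for every bounded density once $n$ is large.

The cost lies in the size of the covers. For fixed $\delta$, the cover of the monotone class in Corollary 1(a) is polynomial in $D$. For fixed $\delta$, $A$ and $t$, the cover in Corollary 2 has $n^{O(\ln n)}$ elements. Theorem 1 settles when an exact oracle inequality exists. We do not know for which classes it can be attained in polynomial time.

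\appendix
\section{Appendix}

\textbf{A.1\ Rounding and aggregation}

\head{Proof of A1}Let $y=\mathrm{Re}\,\widehat K$. From $\chi\le y+\delta$ and $\chi\ge y-\delta$ we get, respectively,
\[
0\le\widehat K_\chi\le\frac{(y-\delta)_+}{1-4\delta}\le\frac{|\widehat K|}{1-4\delta},\qquad
0\le1-\widehat K_\chi\le\frac{(1-y-\delta)_+}{1-4\delta}\le\frac{|1-\widehat K|}{1-4\delta}.
\]
In particular $K_\chi\in L_2$. Insert both bounds into (\ref{mise}).\eop

\head{Proof of A2}This is the $Q$-aggregation of Dai, Rigollet, Zhang (2012), in the form given for densities by Bellec (2017). We include the proof because we need the bound in expectation with no further additive term.

Let $P_b$ be the empirical measure, $\beta=8B/b$ and $p_i=\beta\ln(1/\pi_i)$. Choose $z$ in the simplex to minimize
\[
\frac12\Big\|\sum_iz_ig_i\Big\|^2+\sum_iz_i\Big(\frac12\|g_i\|^2-2P_bg_i+p_i\Big),
\]
and put $g=\sum z_ig_i$. Write $h_i=g_i-f$, $h=g-f$ and $\eta_i=P_bg_i-\langle g_i,f\rangle$. Up to a constant, the criterion equals
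\[
\tfrac12\|h\|^2+\sum_iz_i\big(\tfrac12\|h_i\|^2-2\eta_i+p_i\big).
\]
Its derivative at $z$ in the direction of the $k$th vertex is non-negative. After rearrangement this reads
\[
\|h\|^2\le\|h_k\|^2+p_k+\sum_iz_i(\Delta_i-p_i),\qquad
\Delta_i=2(\eta_i-\eta_k)-\tfrac12\|g_i-g_k\|^2 .
\]
The variable $(g_i-g_k)(X_1)$ is bounded by $B$ and has variance at most $B\|g_i-g_k\|^2$. The inequality $e^y\le1+y+y^2$ for $|y|\le1$ therefore gives $Ee^{\Delta_i/\beta}\le1$. Consequently
\[
E\max_i(\Delta_i-p_i)\le\beta\ln\sum_i\pi_iEe^{\Delta_i/\beta}\le0 .
\]
This proves A2.\eop

\bigskip\noindent
\textbf{A.2\ Lemmas on the random densities}

\head{Proof of Lemma 1}Let $\theta'_j=\sqrt n\,\langle f,e_j\rangle$. Since $\int g=0$,
\[
|\theta'-\theta|^2\le n\|g^\kappa-g\|^2\le n\kappa^{-2}\int g^4 .
\]
For each $x$, the sum $g(x)$ of independent signs has fourth moment at most $3(2D/n)^2$. Hence
\begin{equation}\label{clip}
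E|\theta'-\theta|^2\le12\kappa^2D=o(D).
\end{equation}
Given $\mathcal G$ and $\sigma$, the variable $Y_j$ has mean $\theta_j'$ and variance at most $1+2\kappa$. So, conditionally,
\[
E|\lambda Y-\theta'|^2=n\,\MISE(K)\le|(1-\lambda)\theta'|^2+(1+2\kappa)|\lambda|^2\le3D .
\]
By (\ref{hyp}), the same bounds hold for $E|\widetilde\theta-\theta'|^2$ up to $o(D)$. Take expectations and replace $\theta'$ by $\theta$ on both sides. By (\ref{clip}) and Cauchy--Schwarz, this costs $o(D)$. Finally, $|(1-\lambda)\theta|^2+|\lambda|^2=|v|_1-\Gamma(\lambda,v)$.\eop

\head{Proof of Lemma 2}(a) By Jensen's inequality we may also condition on all signs other than $\sigma_j$. Let $f_\pm$ be the two remaining densities and $p_\pm$ the corresponding densities of the sample. Then $f_\pm\ge1-2\kappa$ and $\|f_+-f_-\|^2\le4v_j/n$. The posterior mean of $\sigma_j$ is $(p_+-p_-)/(p_++p_-)$. Its second moment is
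\[
\frac12\int\frac{(p_+-p_-)^2}{p_++p_-}\le\int\big(\sqrt{p_+}-\sqrt{p_-}\big)^2\le n\int\big(\sqrt{f_+}-\sqrt{f_-}\big)^2\le\frac{v_j}{1-2\kappa}.
\]
Multiply by $v_j$ and use $\kappa\le1/4$.

(b) Under $f$, the variable $e_j(X_1)$ is bounded by $\sqrt2$ and has variance at least $1-2\kappa$. The Berry--Esseen theorem bounds the probability by $2a/\sqrt{2\pi(1-2\kappa)}+O(n^{-1/2})$, which is at most $a+o(1)$.

(c) The divergence is at most $n\int(f-f_0)^2/f_0$. Here $\|f-f_0\|\le\|g-g_0\|$ and $f_0\ge1/2$, with $f_0=1$ if $g_0=0$.\eop

\head{Proof of Lemma 3}We apply the Donsker--Varadhan inequality conditionally on $W$, as in Russo, Zou (2016). With $\xi'$ an independent copy of $\xi$, it gives
\[
E\,F(W,\xi)\le I(\xi;W)+E\ln E\big[e^{F(W,\xi')}\,\big|\,W\big].
\]
For the first bound take $F=\langle a,\xi\rangle$, and note that $\ln Ee^{y\xi_j}=-\ln(1-y^2)\le2y^2$ for $|y|\le1/2$. For the second take $F=\frac12\sum_{j\in U}|\xi_j|\one\{|\xi_j|>T\}$, and note that
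\[
E\exp\big(\tfrac12|\xi_j|\one\{|\xi_j|>T\}\big)\le1+2e^{-T/2}.
\]
This completes the proof.\eop

\section*{References}

\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Bellec, P.C. (2017). Optimal exponential bounds for aggregation of density estimators. {\sl Bernoulli} \textbf{23}, 219--248.

Beran, R. and D\"umbgen, L. (1998). Modulation of estimators and confidence sets. {\sl Ann. Statist.} \textbf{26}, 1826--1856.

Bernacchia, A. and Pigolotti, S. (2011). Self-consistent method for density estimation. {\sl J. R. Stat. Soc. B} \textbf{73}, 407--422.

Cavalier, L. and Tsybakov, A. (2001). Penalized blockwise Stein's method, monotone oracles and sharp adaptive estimation. {\sl Math. Methods Stat.} \textbf{10}, 247--282.

Cline, D.B.H. (1988). Admissible kernel estimators of a multivariate density. {\sl Ann. Statist.} \textbf{16}, 1421--1427.

Dai, D., Rigollet, P. and Zhang, T. (2012). Deviation optimal learning using greedy $Q$-aggregation. {\sl Ann. Statist.} \textbf{40}, 1878--1905.

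Dalelane, C. (2005). Exact oracle inequality for a sharp adaptive kernel density estimator. arXiv:math/0504382.

Donoho, D. and Johnstone, I. (1994). Ideal spatial adaptation by wavelet shrinkage. {\sl Biometrika} \textbf{81}, 425--455.

Efromovich, S. (2008). Adaptive estimation of and oracle inequalities for probability densities and characteristic functions. {\sl Ann. Statist.} \textbf{36}, 1127--1155.

Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. {\sl Ann. Statist.} \textbf{39}, 1608--1632.

Hall, P. (1983). Large sample optimality of least squares cross-validation in density estimation. {\sl Ann. Statist.} \textbf{11}, 1156--1174.

Herbster, M. and Warmuth, M. (1998). Tracking the best expert. {\sl Machine Learning} \textbf{32}, 151--178.

Kneip, A. (1994). Ordered linear smoothers. {\sl Ann. Statist.} \textbf{22}, 835--866.

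Lata\l a, R. (1997). Sudakov minoration principle and supremum of some processes. {\sl Geom. Funct. Anal.} \textbf{7}, 936--953.

Lerasle, M., Magalh\~aes, N. and Reynaud-Bouret, P. (2016). Optimal kernel selection for density estimation. In {\sl High Dimensional Probability VII}. arXiv:1511.02112.

Ostrovsky, D., Harchaoui, Z., Juditsky, A. and Nemirovski, A. (2016). Structure-blind signal recovery. arXiv:1607.05712.

Pinsker, M.S. (1980). Optimal filtering of square-integrable signals in Gaussian noise. {\sl Probl. Inf. Transm.} \textbf{16}, 120--133.

Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. {\sl S\'eminaire d'Analyse Fonctionnelle 1980--1981}, expos\'e 5.

Rigollet, P. (2006). Adaptive density estimation using the blockwise Stein method. {\sl Bernoulli} \textbf{12}, 351--370.

Rigollet, P. and Tsybakov, A. (2007). Linear and convex aggregation of density estimators. {\sl Math. Methods Stat.} \textbf{16}, 260--280.

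Russo, D. and Zou, J. (2016). Controlling bias in adaptive data analysis using information theory. {\sl Proc. AISTATS}.

Stone, C.J. (1984). An asymptotically optimal window selection rule for kernel density estimates. {\sl Ann. Statist.} \textbf{12}, 1285--1297.

Talagrand, M. (1994). The supremum of some canonical processes. {\sl Amer. J. Math.} \textbf{116}, 283--325.

Thornton, M.A. (2026). Kernel density estimation by spectral decomposition: data-driven tapering and superposition. arXiv:2606.15450.

Vapnik, V. and Chervonenkis, A. (1981). Necessary and sufficient conditions for the uniform convergence of means to their expectations. {\sl Theory Probab. Appl.} \textbf{26}, 532--553.

Watson, G.S. and Leadbetter, M.R. (1963). On the estimation of the probability density, I. {\sl Ann. Math. Statist.} \textbf{34}, 480--491.

\endgroup

\end{document}
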